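# The supremum and meander densities of a stable process: global shape and convergent expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doney and Savov showed that the densities of the supremum and of the meander of a stable process are asymptotic to powers at zero and at infinity. We prove that, for all parameters, each of their four ratios is strictly unimodal on the whole half-line, and we determine when it is monotone. In particular, first passage times of stable processes are unimodal, which answers a question of Letemplier and Simon. We also expand both densities to all orders, with a remainder bound that is uniform in the variable and in the order. This gives convergent series for every index α ≠ 1, rational or not. For irrational α we find the exact radius of absolute convergence.

## 1. Introduction

Let $X$ be a strictly stable process of index $\alpha\in(0,2)$ such that $|X|$ is not a subordinator, and let $\rho=P(X_1>0)$. After rescaling,
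$$Ee^{izX_1}=\exp\big(-|z|^\alpha e^{i\pi\alpha(1/2-\rho)\operatorname{sgn}z}\big),\qquad 0<\rho<1,\quad \alpha\rho\le1,\quad\alpha(1-\rho)\le 1 .$$
There are positive jumps if and only if $\alpha\rho<1$.

Let $m$ be the density of $S_1=\sup_{t\le1}X_t$, and let $\tilde p$ be the density of the endpoint of the meander of length 1. Throughout,
$$(p,b)\quad\text{denotes either}\quad(m,\ \alpha\rho)\quad\text{or}\quad(\tilde p,\ 1+\alpha\rho).$$
The main theorem of Doney and Savov [DS] states that
$$\lim_{x\downarrow0}x^{1-b}p(x)=P_0\in(0,\infty),\qquad \lim_{x\to\infty}x^{1+\alpha}p(x)=Q_0\in(0,\infty),\tag{1}$$
the second limit when $\alpha\rho<1$. Their motivation was the first passage time $\tau_x=\inf\{t:X_t>x\}$, whose density is
$$h_x(t)=\alpha^{-1}x^{-\alpha}\,y^{1+\alpha}m(y),\qquad y=xt^{-1/\alpha}.\tag{2}$$

### Best previous results

*Expansions.* Kuznetsov [K1] computed the Mellin transform of $S_1$. He obtained complete asymptotic expansions of $m$ for irrational $\alpha$, and convergent series in Doney's classes $\alpha\rho\in\mathbb Z+\alpha\mathbb Z$. In the remaining rational cases the expansions contain logarithms [K1, K2], and no convergent series was available in general [HaK, §1].

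For irrational $\alpha$, three results are known about the resulting double series.

- It converges absolutely when $\alpha$ lies outside a set $\mathcal L$ of Liouville numbers (Hubalek and Kuznetsov [HuK]).
- It fails to do so for $\alpha$ in a smaller set $\tilde{\mathcal L}$ and almost all $\rho$ (Kuznetsov [K2]).
- It converges along a sparse sequence of partial sums, indexed by continued fraction denominators (Hackmann and Kuznetsov [HaK]). They left absolute convergence for $\alpha\in\mathcal L\setminus\tilde{\mathcal L}$ open.

Kuznetsov and Pardo [KP] gave analogous series for the excursion entrance law, which is proportional to $\tilde p$. Chaumont and Małecki [CM1, CM2] extended the first-order statements (1) to other Lévy processes.

*Shape.* Patie and Savov [PS] showed that $h_x$ is nonincreasing when $\alpha(1+\rho)\le1$. Letemplier and Simon [LS] proved the converse. They also proved that $\log\tau_x$ is self-decomposable, so that $xm(x)$ is unimodal. They pose the unimodality of $\tau_x$ itself as an open problem [LS, §1]. It is classical when there are no positive jumps, and [Si] has partial results when there are no negative jumps.

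### New results

The first theorem replaces the limits (1) by a description of the ratios on all of $(0,\infty)$.

**Theorem 1.** *For every $a\in[1-b,\,1+\alpha]$ there is $x_a\in[0,\infty]$ such that $x^ap(x)$ is strictly increasing on $(0,x_a)$ and strictly decreasing on $(x_a,\infty)$. Moreover:*

- *$x_a=0$ if and only if $a=1-b$ and $\alpha(1-\rho)=1$;*
- *$x_a=\infty$ if and only if $a=1+\alpha$ and $\alpha(1+\rho)\le1$.*

Each ratio in (1) tends to $0$ at the opposite end of the half-line. So in the two listed cases $p$ lies strictly below the corresponding asymptote, and in all other cases it crosses that asymptote exactly once.

The range of $a$ is sharp in general. If a ratio in (1) is not monotone, then moving $a$ slightly past that endpoint gives a non-monotone function that tends to infinity at one end. Such a function is not unimodal.

**Corollary 2.**

1. *For all $(\alpha,\rho)$, the following laws are strictly unimodal: the first passage time $\tau_x$, the endpoint of the meander, and the time-one value of $X$ conditioned to stay positive from $0$.*
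2. *There is $\rho_*(\alpha)\in[\tfrac12,\min(1,1/\alpha))$ such that $m$ is decreasing if and only if $\rho\le\rho_*(\alpha)$. For $\rho_*(\alpha)<\rho<\min(1,1/\alpha)$, the law of $S_1$ is not unimodal.*

For the expansions, put $\delta=1-1/\alpha$ and $\Lambda=\{j+k\alpha: j,k\in\mathbb Z_{\ge0}\}$. For $\sigma>0$ put
$$n=\lfloor\sigma\rfloor+2,\qquad \Delta(\sigma)=\prod_{j=0}^{n-1}\Big|\sin\frac{\pi(\sigma-j)}{\alpha}\Big| .$$

**Theorem 3.** *Let $P_\lambda,Q_\lambda$ $(\lambda\in\Lambda)$ be the polynomials defined by the residues (12) below. For each integer $r\ge0$ there is $C=C(\alpha,\rho,r)$ such that, for all $x>0$ and all $\sigma>0$ with $\Delta(\sigma)\neq0$,*
$$\Big|(x\partial_x)^r\Big[x^{1-b}p(x)-\sum_{\lambda<\sigma}P_\lambda(\log x)x^{\lambda}\Big]\Big|\le \frac{C^n n^{-\delta n}}{\Delta(\sigma)}\,x^{\sigma},\tag{3}$$
$$\Big|(x\partial_x)^r\Big[x^{1+\alpha}p(x)-\sum_{\lambda<\sigma}Q_\lambda(\log x)x^{-\lambda}\Big]\Big|\le \frac{C^n n^{\delta n}}{\Delta(\sigma)}\,x^{-\sigma}.\tag{4}$$
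*Call the series in (3) the principal series if $\alpha>1$, and the series in (4) the principal series if $\alpha<1$.*

1. *The set $\{\sigma:\Delta(\sigma)\ge e^{-5n}\}$ fills more than half of every interval $(N,N+1)$, $N\in\mathbb Z_{\ge0}$. For every $\alpha\ne1$ and $x>0$, the principal series converges along this set, with error at most $n^{-|\delta|n}e^{O(n)}$.*
2. *If $\alpha\ne1$ is rational, the principal series converges absolutely for all $x>0$ and all $\rho$. If $\alpha=1$, the series in (3) converges absolutely for small $x$, and the series in (4) for large $x$.*

For irrational $\alpha$, the $P_\lambda$ and $Q_\lambda$ are constants, and for $p=m$ the principal series is that of [HuK]. The last theorem closes the gap left in [HuK, K2, HaK].

**Theorem 4.** *Let $\alpha$ be irrational, let $\epsilon=\operatorname{sgn}(\alpha-1)$, and put*
$$\Theta=\limsup_{k\to\infty}\ k^{-|\alpha-1|}\,\Big|\frac{\sin\pi k\alpha\rho}{\sin\pi k\alpha}\Big|^{1/k}.$$
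*The principal series converges absolutely if $e^{|\alpha-1|}(x/\alpha)^{\epsilon\alpha}\,\Theta<1$, and does not if this quantity exceeds $1$. In particular, it converges absolutely for all $x>0$ if and only if $\Theta=0$. Already for $\rho=1/2$, every value $\Theta\in[0,\infty]$ occurs for a dense set of $\alpha$.*

Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

## 2. The Mellin transform

Let $G(z)=G(z;\alpha)$ be Barnes' double gamma function (see [K2, §3]). Up to the exponential of a real quadratic polynomial, it equals
$$z\prod_{(j,k)\ne(0,0)}(1+z/\lambda)\,e^{-z/\lambda+z^2/(2\lambda^2)},\qquad \lambda=j+k\alpha,\quad j,k\ge0 .$$
It depends continuously on $\alpha$ and satisfies
$$G(z+1)=\Gamma(z/\alpha)G(z),\qquad G(z+\alpha)=(2\pi)^{(\alpha-1)/2}\alpha^{1/2-z}\,\Gamma(z)G(z).\tag{5}$$
For $\gamma\in[0,1]$ put $\Phi_\gamma(z)=G(z+\gamma)/G(z)$. Then
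$$\frac{\Phi_\gamma(z+1)}{\Phi_\gamma(z)}=\frac{\Gamma((z+\gamma)/\alpha)}{\Gamma(z/\alpha)},\qquad \frac{\Phi_\gamma(z+\alpha)}{\Phi_\gamma(z)}=\alpha^{-\gamma}\frac{\Gamma(z+\gamma)}{\Gamma(z)}.\tag{6}$$

Let $K\ge0$ be continuous on $(0,\infty)$ and bounded at infinity, with $\lim_{y\downarrow0}yK(y)\in(0,\infty)$. We say that $\Psi$ *has kernel $K$* if $\Psi$ is analytic and zero-free on $\operatorname{Re}z>0$, positive on $(0,\infty)$, and
$$(\log\Psi)''(z)=\int_0^\infty ye^{-zy}K(y)\,dy .$$
The product formula gives $(\log\Phi_\gamma)''(z)=\sum_{j,k\ge0}[(z+\lambda)^{-2}-(z+\gamma+\lambda)^{-2}]$. Hence, for $\gamma>0$, the function $\Phi_\gamma$ has kernel
$$K_\gamma(y)=\frac{1-e^{-\gamma y}}{(1-e^{-y})(1-e^{-\alpha y})}.$$

**Lemma 5.** *Suppose $\Psi$ has kernel $K$. Then $|\Psi(u+it)|\le Ce^{-\kappa|t|}$, locally uniformly in $u>0$. There is a real-analytic $f\ge0$ such that*
$$\Psi(z)=\int_{\mathbb R}e^{-zy}f(y)\,dy,\qquad \operatorname{Re}z>0.$$
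*For each $u>0$, the function $e^{-uy}f(y)/\Psi(u)$ is bounded and has bounded derivative. It is the density of an infinitely divisible law with no Gaussian part and with Lévy density $e^{-uy}K(y)/y$ on $(0,\infty)$.*

*Proof.* Integrating twice gives the Lévy–Khintchine formula
$$\frac{\Psi(u+z)}{\Psi(u)}=\exp\Big(z(\log\Psi)'(u)+\int_0^\infty(e^{-zy}-1+zy)\,e^{-uy}K(y)\frac{dy}y\Big).$$
Since $K(y)\ge\kappa/y$ near $0$, taking $z=it$ gives the exponential decay. Put $f(y)=\frac1{2\pi i}\int_{\operatorname{Re}z=u}\Psi(z)e^{zy}dz$, which does not depend on $u$ by Cauchy's theorem. The remaining claims follow from Fourier inversion and the exponential decay. ∎

Write $g_\gamma$ for the function $f$ associated with $\Phi_\gamma$. Set
$$c=1-\alpha\rho\in[0,1),\qquad d=\alpha(1-\rho)\in(0,1].$$
Our starting point is the formula
$$\mathcal M(s):=\int_0^\infty x^sp(x)\,dx=\alpha^s\,\frac{\Phi_c(\alpha-s)}{\Phi_c(\alpha)}\,\frac{\Phi_d(b+s)}{\Phi_d(b)},\qquad -b<\operatorname{Re}s<\alpha.\tag{7}$$
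By Lemma 5, the right side is a moment generating function in this strip. So it suffices to check (7) for imaginary $s$.

- For $p=m$ and $\alpha\ne1$, (7) is Kuznetsov's formula [K1], restated in [K2, §3], with his variable shifted by one.
- For $p=m$ and $\alpha=1$, let $\alpha\uparrow1$ with $\rho$ fixed. The processes converge weakly in Skorokhod space, so their suprema converge in law, and (7) passes to the limit.
- By [DS, (18)], $S_1$ is distributed as the meander endpoint times an independent $\beta^{1/\alpha}$, where $\beta$ is $\mathrm{Beta}(\rho,1-\rho)$. We have $E\beta^{s/\alpha}=\Gamma(\rho+s/\alpha)/(\Gamma(\rho)\Gamma(1+s/\alpha))$. By (6), dividing by this quantity replaces $b=\alpha\rho$ with $b=1+\alpha\rho$. This gives (7) for $\tilde p$.

Since $d>0$, $\mathcal M$ decays exponentially on vertical lines. Therefore $p$ is real-analytic on $(0,\infty)$, and
$$xp(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=s_0}\mathcal M(s)x^{-s}\,ds=O(x^{-s_0}),\qquad -b<s_0<\alpha.\tag{8}$$

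The infinite divisibility of $\log S_1$ expressed by (7) was observed in [LS].

## 3. Global shape

Call a continuous function $F$ on an interval *unimodal* if $F(y)\ge\min(F(x),F(z))$ whenever $x<y<z$. Equivalently, $F$ is nondecreasing and then nonincreasing, where either part may be empty. This property passes to pointwise limits. For $F\in C^1$ it means that there are no $x_1<x_2$ with $F'(x_1)<0<F'(x_2)$.

We use the theorem that self-decomposable laws are unimodal ([Y]; [Sa, Theorem 53.1]). It applies to every infinitely divisible law with Lévy density $K(y)/y$ on $(0,\infty)$, where $K$ is nonincreasing.

The difficulty is that $K_\gamma$ is not monotone when $\gamma<\min(1,\alpha)$: it starts at $+\infty$ and tends to $1$ from below. Lemma 7 overcomes this by removing the first pole and the first zero of $\Phi_\gamma$.

Let $\mathcal Y$ be the class of positive $C^1$ functions $g$ on $\mathbb R$ for which the positive part $(g'/g)^+$ is nonincreasing. Its members are unimodal. The class is stable under translations and under multiplication by $e^{-uy}$ with $u\ge0$.

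**Lemma 6.** *If the kernel $K$ in Lemma 5 is nonincreasing, then $f\in\mathcal Y$.*

*Proof.* For every $u>0$, the function $e^{-uy}f(y)$ is a multiple of a self-decomposable density, so it is unimodal. A zero of $f$ would force $f$ to vanish on a half-line, contradicting analyticity. So $f>0$.

Put $\ell=f'/f$. By unimodality, there are no $u>0$ and $y_1<y_2$ with $\ell(y_1)<u<\ell(y_2)$. This says that $\ell^+$ is nonincreasing. ∎

**Lemma 7.** *We have $g_\gamma\in\mathcal Y$ for every $\gamma\in(0,1]$.*

*Proof.* For $0<\mu\le\nu$, the functions
$$\frac{1-e^{-\nu y}}{1-e^{-\mu y}}\qquad\text{and}\qquad\frac{e^{\mu y}-1}{e^{\nu y}-1}\tag{9}$$
are nonincreasing on $(0,\infty)$. This follows by logarithmic differentiation, since $t/(e^t-1)$ decreases and $t/(1-e^{-t})$ increases. So if $\gamma\ge\min(1,\alpha)$, then $K_\gamma$ is nonincreasing and Lemma 6 applies.

Suppose now that $\gamma<\min(1,\alpha)$, and define
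$$\Psi(w)=\frac{w-\gamma}{w}\,\Phi_\gamma(w-\gamma)=\frac{G(w)/w}{G(w-\gamma)/(w-\gamma)} .$$
The function $G(z)/z$ is zero-free on $\operatorname{Re}z>-\min(1,\alpha)$ and positive at the real points there. Moreover,
$$(\log\Psi)''(w)=\sum_{(j,k)\ne(0,0)}\big[(w-\gamma+\lambda)^{-2}-(w+\lambda)^{-2}\big].$$
Thus $\Psi$ has kernel
$$(e^{\gamma y}-1)\sum_{(j,k)\ne(0,0)}e^{-\lambda y}=\frac{e^{\gamma y}-1}{e^y-1}\cdot\frac1{1-e^{-\alpha y}}+\frac{e^{\gamma y}-1}{e^{\alpha y}-1},$$
which is nonincreasing by (9). By Lemma 6, $\Psi$ is the Laplace transform of some $f\in\mathcal Y$.

Since $\Phi_\gamma(z)=(1+\gamma/z)\Psi(z+\gamma)$, we obtain
$$g_\gamma(y)=e^{-\gamma y}f(y)+\gamma\int_{-\infty}^ye^{-\gamma v}f(v)\,dv>0,\qquad g_\gamma'(y)=e^{-\gamma y}f'(y).$$
With $\ell=f'/f$, this gives
$$\frac{g_\gamma'(y)}{g_\gamma(y)}=\frac{\ell(y)}{1+\gamma\int_0^\infty \exp\big(\gamma v-\int_{y-v}^y\ell\big)\,dv}.$$
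The set $I=\{\ell>0\}$ is an initial segment of $\mathbb R$, and $\ell$ is nonincreasing on it. So on $I$ the numerator is positive and nonincreasing, and the denominator is nondecreasing. Off $I$ the quotient is at most $0$. Hence $g_\gamma\in\mathcal Y$. ∎

The next lemma is a form of Yamazato's convolution lemma [Y].

**Lemma 8.** *Let $g,h\in\mathcal Y$ be integrable and bounded, with bounded derivatives. Then $F(x)=\int g(y)h(y-x)\,dy$ is unimodal.*

*Proof.* By integrability and translation, we may assume $\{g'>0\}=\{h'>0\}=(-\infty,0)$. We have $F'(x)=\int g'(y)h(y-x)\,dy$.

Fix $0\le x<x'$, put $\ell=h'/h$, and define
$$R(y)=\frac{h(y-x')}{h(y-x)}=\exp\Big(-\int_{y-x'}^{y-x}\ell\Big),\qquad R_+(y)=\exp\Big(-\int_{y-x'}^{y-x}\ell^+\Big).$$
The function $R_+$ is nondecreasing, and $R\ge R_+$ with equality on $(-\infty,0]$. So $R\le R(0)$ on $(-\infty,0]$ and $R\ge R(0)$ on $[0,\infty)$. It follows that $g'R\le R(0)g'$ everywhere, and hence $F'(x')\le R(0)F'(x)$. Thus
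$$0\le x<x',\quad F'(x)\le0\quad\Longrightarrow\quad F'(x')\le0.\tag{10}$$
Exchanging $g$ and $h$ replaces $F(x)$ by $F(-x)$. Therefore also
$$x'<x\le0,\quad F'(x)\ge0\quad\Longrightarrow\quad F'(x')\ge0.\tag{11}$$

Suppose $x_1<x_2$ and $F'(x_1)<0<F'(x_2)$. By (10) and (11), $x_1<0<x_2$. Then $F'(0)\le0$ contradicts (10), and $F'(0)\ge0$ contradicts (11). ∎

### Proof of Theorem 1

*Unimodality.* Put $F_a(y)=e^{ay}p(e^y)$. First let $1-b<a<1+\alpha$, so that $u=1+\alpha-a$ and $v=b-1+a$ are positive. By (7),
$$\int e^{sy}F_a(y)\,dy=\mathcal M(s+a-1)=C\alpha^s\,\Phi_c(u-s)\,\Phi_d(v+s).$$
If $c>0$, then $F_a(\cdot+\log\alpha)$ is a multiple of the function $F$ of Lemma 8, with $g(y)=e^{-uy}g_c(y)$ and $h(y)=e^{-vy}g_d(y)$. If $c=0$, it is a multiple of $h(-y)$. By Lemmas 5, 7 and 8, $F_a$ is unimodal in both cases.

Pointwise limits give the endpoints $a=1-b$ and $a=1+\alpha$. The function $x^ap(x)$ is analytic, and it is not constant because $p$ is a probability density. So it is strictly monotone on each side of its mode.

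*Position of the mode.* By (8), $x^ap(x)\to0$ at zero if $a>1-b$, and at infinity if $a<1+\alpha$. It remains to decide when $F$ is nondecreasing, where
$$(F(y),\gamma)=(F_{1+\alpha}(y),\,c)\qquad\text{or}\qquad(F(y),\gamma)=(F_{1-b}(-y),\,d).$$
In both cases (7) gives
$$z\int e^{-zy}F(y)\,dy=z\,\Phi_\gamma(z)H(z),\qquad 0<\operatorname{Re}z<\alpha+b,$$
where $H$ is the Laplace transform of a positive measure and converges on $\operatorname{Re}z<\alpha+b$. We claim that $F$ is nondecreasing if and only if $\gamma\ge\min(1,\alpha)$.

If $\gamma\ge\min(1,\alpha)$, then $K_\gamma\ge1$, and $z\Phi_\gamma(z)$ has kernel $K_\gamma-1$. By Lemma 5, $z\Phi_\gamma(z)H(z)$ is the Laplace transform of a positive measure $\mu$. Hence $F(y)=\mu((-\infty,y])$ is nondecreasing.

Conversely, suppose $F$ is nondecreasing. Then $z\Phi_\gamma(z)H(z)=\int e^{-zy}dF(y)$ in the strip above, and $dF\neq0$. The left side is analytic on $-\min(1,\alpha)<\operatorname{Re}z<\alpha+b$. By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point. So the identity holds in this larger strip. If $\gamma<\min(1,\alpha)$, the left side vanishes at $z=-\gamma$ while the right side is positive, a contradiction. This proves the claim.

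Finally, since $c<1$, the condition $c\ge\min(1,\alpha)$ means $\alpha(1+\rho)\le1$. Since $d<\alpha$ and $d\le 1$, the condition $d\ge\min(1,\alpha)$ means $\alpha(1-\rho)=1$. ∎

### Proof of Corollary 2

For part 1, apply Theorem 1 to $m$ with $a=1+\alpha$ and use (2). Then apply it to $\tilde p$ with $a=0$ and with $a=\alpha(1-\rho)$. The conditioned process has density proportional to $x^{\alpha(1-\rho)}\tilde p(x)$ [DS, Remark 12].

For part 2, fix $\alpha$. By (7) and Lemma 5, $\log S_1$ is infinitely divisible with no Gaussian part. Its Lévy density at $\pm y$, for $y>0$, is $k_\pm(y)/y$, where
$$k_+(y)=\frac{e^{-\alpha y}(1-e^{-(1-\alpha\rho)y})}{(1-e^{-y})(1-e^{-\alpha y})},\qquad k_-(y)=\frac{e^{-\alpha\rho y}-e^{-\alpha y}}{(1-e^{-y})(1-e^{-\alpha y})}.$$
Both decrease in $\rho$. So lowering $\rho$ multiplies $S_1$, in law, by an independent positive variable, as noted in [LS]. This operation preserves nonincreasing densities. Hence the set $\mathcal R$ of admissible $\rho$ for which $m$ is nonincreasing is an initial segment.

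At $\rho=1/2$,
$$k_-(y)=\frac1{(1-e^{-y})(1+e^{\alpha y/2})}\ge\frac1{e^y-e^{-y}}\ge e^{-y}.$$
The logarithm of a uniform variable on $(0,1)$ has Lévy density $e^{-|y|}/|y|$ on $(-\infty,0)$. So $S_1$ has an independent uniform factor, and $1/2\in\mathcal R$.

The law of $S_1$ is weakly continuous in $\rho$, and concavity of the distribution function on $[0,\infty)$ passes to weak limits. Thus $\mathcal R$ is relatively closed. As $\rho\uparrow\min(1,1/\alpha)$, the limit law of $S_1$ does not have a concave distribution function:

- for $\alpha<1$ it is a positive stable law, whose distribution function is $o(x)$ at $0$;
- for $\alpha=1$ it is the point mass at $1$;
- for $\alpha>1$ this follows from Theorem 1 with $\alpha\rho=1$ and $a=0$.

Hence $\rho_*=\max\mathcal R<\min(1,1/\alpha)$. Finally, if $\alpha\rho<1$ then $m(0+)=\infty$ by (1), so $m$ is unimodal only if it is nonincreasing. ∎

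## 4. Proof of Theorem 3

Formula (7) continues $\mathcal M$ to a meromorphic function whose poles lie in $(-b-\Lambda)\cup(\alpha+\Lambda)$. Define
$$P_\lambda(\log x)\,x^{b+\lambda}=\operatorname*{Res}_{s=-b-\lambda}\mathcal M(s)x^{-s},\qquad Q_\lambda(\log x)\,x^{-\alpha-\lambda}=-\operatorname*{Res}_{s=\alpha+\lambda}\mathcal M(s)x^{-s}.\tag{12}$$
The degrees of these polynomials are less than the number of representations $\lambda=j+k\alpha$. As in [K1, HuK], we shift the contour in (8). The new ingredient is a bound that holds on every line with $\Delta(\sigma)\neq0$ and needs no arithmetic assumption.

**Lemma 9.** *Fix $\gamma\in(0,1]$ and $u>0$. For all $\sigma>0$ with $\Delta(\sigma)\ne0$ and all real $t$,*
$$|\Phi_\gamma(u+\sigma+it)|\le C^n(n+|t|)^{\gamma n/\alpha}e^{-\kappa|t|},$$
$$|\Phi_\gamma(-\sigma+it)|\le \frac{C^n}{\Delta(\sigma)}(n+|t|)^{-\gamma n/\alpha}e^{-\kappa|t|}.$$

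*Proof.* By Stirling's formula, the first ratio in (6) has modulus at most $C(1+|z|)^{\gamma/\alpha}$ on $\operatorname{Re}z\ge u$. Apply this $n-2$ times, starting in the strip $u\le\operatorname{Re}z<u+1$, where Lemma 5 applies. This gives the first bound.

For the second bound we use
$$\Big|\frac{\Gamma(z/\alpha)}{\Gamma((z+\gamma)/\alpha)}\Big|\le\frac{C(1+|z|)^{-\gamma/\alpha}}{|\sin(\pi\operatorname{Re}z/\alpha)|},\qquad z\in\mathbb C.\tag{13}$$
On $\operatorname{Re}z\ge-2$, this follows from Stirling's formula and the fact that the poles are simple and lie in $\alpha\mathbb Z$. On $\operatorname{Re}z<-2$, the reflection formula writes the ratio as
$$\frac{\Gamma(1-(z+\gamma)/\alpha)}{\Gamma(1-z/\alpha)}\cdot\frac{\sin(\pi(z+\gamma)/\alpha)}{\sin(\pi z/\alpha)}.$$
Now use Stirling's formula and $|\sin x|\cosh y\le|\sin(x+iy)|\le\cosh y$.

Apply (6) and (13) at the points $z_j=j-\sigma+it$, $0\le j<n$. Apply Lemma 5 at $n-\sigma+it$, whose real part lies in $(1,2]$. We get
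$$|\Phi_\gamma(-\sigma+it)|\le \frac{C^n e^{-\kappa|t|}}{\Delta(\sigma)}\prod_{j=0}^{n-1}(1+|z_j|)^{-\gamma/\alpha}.$$
To finish, note that $2(1+|z_j|)\ge n-j+|t|$ and
$$\prod_{l=1}^n(l+|t|)\ge n!\,(1+|t|/n)^n\ge e^{-n}(n+|t|)^n.\qquad∎$$

*The remainder bounds.* We have $(d-c)/\alpha=\delta$, $d>0$ and $\Phi_0=1$. So (7) and Lemma 9, with $u=\alpha+b$, give
$$|\mathcal M(-b-\sigma+it)|\le\frac{C^n(n+|t|)^{-\delta n}e^{-\kappa|t|}}{\Delta(\sigma)},\qquad|\mathcal M(\alpha+\sigma+it)|\le\frac{C^n(n+|t|)^{\delta n}e^{-\kappa|t|}}{\Delta(\sigma)}.$$

By (6), Stirling's formula and Lemma 5, $\mathcal M$ decays exponentially as $|\operatorname{Im}s|\to\infty$, uniformly in each vertical strip. Also, $\Delta(\sigma)\ne0$ implies $\sigma\notin\Lambda$. We may therefore move the contour in (8) to $\operatorname{Re}s=-b-\sigma$ or to $\operatorname{Re}s=\alpha+\sigma$. The brackets in (3) and (4) then equal, respectively,
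$$\frac1{2\pi}\int\mathcal M(-b-\sigma+it)\,x^{\sigma-it}\,dt,\qquad\frac1{2\pi}\int\mathcal M(\alpha+\sigma+it)\,x^{-\sigma-it}\,dt.$$
Applying $(x\partial_x)^r$ inserts a factor of modulus at most $(n+|t|)^r$. Since $(1+v)^{|\delta|+r}\le Ce^{\kappa v/2}$ for $v\ge0$,
$$(n+|t|)^{\pm\delta n+r}\le n^{\pm\delta n+r}(1+|t|/n)^{(|\delta|+r)n}\le C^nn^{\pm\delta n}e^{\kappa|t|/2}.$$
Integrating in $t$ proves (3) and (4).

*Part 1.* The function $-\log|\sin(\pi y/\alpha)|$ is nonnegative, has period $\alpha$, and has mean $\log2$. Hence, with $n=N+2$,
$$\int_N^{N+1}\log\frac1{\Delta(\sigma)}\,d\sigma\le n\lceil1/\alpha\rceil\alpha\log2<3n\log2 .$$
By Markov's inequality, the subset of $(N,N+1)$ on which $\Delta<e^{-5n}$ has measure less than $\frac35\log2<\frac12$. The convergence statement now follows from (3) and (4).

*Part 2.* Let $\alpha=\mu/\nu$ with $\mu,\nu$ positive integers, so that $\Lambda\subset\nu^{-1}\mathbb Z$. If $\sigma\in\nu^{-1}(\mathbb Z+\frac12)$, then $(\sigma-j)/\alpha\in\mu^{-1}(\mathbb Z+\frac12)$, and so $\Delta(\sigma)\ge\mu^{-n}$.

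The term of index $\lambda>0$ is the difference of the remainders at $\sigma=\lambda\pm1/(2\nu)$. In (3) its modulus is therefore at most $C_x\,C^\lambda\lambda^{-\delta\lambda}x^\lambda$, and in (4) at most $C_x\,C^\lambda\lambda^{\delta\lambda}x^{-\lambda}$. Here $C_x$ depends on $x$ but $C$ does not. Both claims follow. ∎

## 5. Proof of Theorem 4

The next lemma reduces a product of sine ratios to a single ratio. The identity (14) in its proof is a form of the $q$-binomial theorem. Its use for radii of convergence goes back to Hardy and Littlewood [HL].

**Lemma 10.** *Let $\omega$ be irrational, $\theta$ real and $\beta>0$. Then*
$$\limsup_{k\to\infty}k^{-\beta}\prod_{l=1}^k\Big|\frac{\sin\pi(\theta+l\omega)}{\sin\pi l\omega}\Big|^{1/k}=\limsup_{k\to\infty}k^{-\beta}\Big|\frac{\sin\pi k\theta}{\sin\pi k\omega}\Big|^{1/k}.$$
*The common value depends only on $\theta$ modulo $\mathbb Z+\omega\mathbb Z$.*

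*Proof.* For a formal series $A=\sum A_kz^k$, put $L(A)=\limsup k^{-\beta}|A_k|^{1/k}$. This value is unchanged if the $A_k$ are multiplied by $k$ or altered by a bounded amount.

Let $q=e^{2\pi i\omega}$ and $w=e^{2\pi i\theta}$, and define
$$F(z)=\sum_{k\ge0}z^k\prod_{l=1}^k\frac{1-wq^l}{1-q^l}.$$
Comparing coefficients gives $(1-z)F(z)=(1-wqz)F(qz)$. Taking formal logarithms,
$$\log F(z)=\sum_{k\ge1}\frac{1-w^kq^k}{1-q^k}\,\frac{z^k}k=\sum_{k\ge1}\Big(1+q^k\,\frac{1-w^k}{1-q^k}\Big)\frac{z^k}k.\tag{14}$$
So the two sides of the lemma are $L(F)$ and $L(\log F)$.

For $R>0$, let $\mathcal B_R$ be the space of series with finite norm $\sum|A_k|R^kk^{-\beta k}$, where $0^0=1$. A series $A$ belongs to $\mathcal B_R$ if $RL(A)<1$, and does not if $RL(A)>1$. The weights are submultiplicative, so $\mathcal B_R$ is a commutative Banach algebra.

Every character $\chi$ of $\mathcal B_R$ satisfies $|\chi(z)|\le\|z^k\|^{1/k}\to0$. Since polynomials are dense, $\chi(A)=A_0$ for all $A$. Thus every $A$ with $A_0=0$ has spectral radius zero, and the series for $\exp A$ and $\log(1+A)$ converge in $\mathcal B_R$. It follows that $F\in\mathcal B_R$ if and only if $\log F\in\mathcal B_R$. As $R$ is arbitrary, $L(F)=L(\log F)$.

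Finally, adding $\pm1$ or $\pm\omega$ to $\theta$ changes $|\sin\pi k\theta/\sin\pi k\omega|$ by at most $1$. ∎

**Step 1: the coefficients.** If $\alpha>1$, put $(\gamma,\gamma',z)=(d,c,b+s)$. If $\alpha<1$, put $(\gamma,\gamma',z)=(c,d,\alpha-s)$. In both cases $\gamma\in(0,1]$, and (7) reads $\mathcal M(s)=C\,V(z)W(-z)$, where
$$V(z)=\Phi_\gamma(z)\Phi_\gamma(1+\alpha-\gamma-z),\qquad W(\lambda)=\alpha^{-\epsilon\lambda}\frac{\Phi_{\gamma'}(\alpha+b+\lambda)}{\Phi_\gamma(1+\alpha-\gamma+\lambda)}.$$
By (6) and the reflection formula,
$$\frac{V(z+1)}{V(z)}=\frac{\sin(\pi z/\alpha)}{\sin(\pi(z+\gamma)/\alpha)},\qquad\frac{V(z+\alpha)}{V(z)}=\frac{\sin\pi z}{\sin\pi(z+\gamma)}.$$
The function $V$ has a simple pole at $0$. Iterating these relations shows that the coefficient of index $\lambda=j+k\alpha$ in the principal series has modulus $C\,W(\lambda)u_jv_k$, where
$$u_j=\prod_{l=1}^j\Big|\frac{\sin(\pi(l-\gamma)/\alpha)}{\sin(\pi l/\alpha)}\Big|,\qquad v_k=\prod_{l=1}^k\Big|\frac{\sin\pi(l\alpha-\gamma)}{\sin\pi l\alpha}\Big|.$$

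For $p=m$, (5) gives
$$W(\lambda)=C\,\frac{\Gamma(\rho+\lambda/\alpha)}{\Gamma(\alpha\rho+\lambda)}\quad(\alpha>1),\qquad W(\lambda)=C\,\frac{\Gamma(\alpha+\lambda)}{\Gamma(1+\lambda/\alpha)}\quad(\alpha<1).$$
For $p=\tilde p$, (6) shows that $W$ gains a factor of order $(1+\lambda)^{\gamma'/\alpha}$. By Stirling's formula, in all cases the term of index $\lambda$ has modulus
$$(2+\lambda)^{O(1)}\,u_jv_k\,\lambda^{-|\delta|\lambda}\,y^\lambda,\qquad y=(e^\delta\alpha^{-1/\alpha}x)^\epsilon .$$
The polynomial factor does not affect the critical value of $y$, so we drop it.

**Step 2: reduction to two single series.** The double series dominates its two boundary series, $k=0$ and $j=0$. It is also dominated by their product, because $\lambda^\lambda\ge j^j(k\alpha)^{k\alpha}$.

We have $-\gamma\equiv\alpha\rho$ modulo $\mathbb Z+\alpha\mathbb Z$. By Lemma 10, with $\omega=1/\alpha$ and with $\omega=\alpha$, the two boundary series have critical values $y=1/L_1$ and $y=1/L_2$, where
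$$L_1=\limsup_j j^{-|\delta|}E_j^{1/j},\qquad E_j=\Big|\frac{\sin\pi j\rho}{\sin(\pi j/\alpha)}\Big|,$$
$$L_2=\limsup_k\,(k\alpha)^{-|\delta|}D_k^{1/(k\alpha)},\qquad D_k=\Big|\frac{\sin\pi k\alpha\rho}{\sin\pi k\alpha}\Big|.$$
So the critical value for the double series is $1/\max(L_1,L_2)$.

**Step 3: $L_1\le L_2$.** Let $0<R<L_1$. Then $E_j\ge(Rj^{|\delta|})^j$ along a subsequence, on which $E_j\to\infty$. Let $k$ be the integer nearest to $j/\alpha$. Along the subsequence, $\eta=j-k\alpha\to0$, and
$$|\sin\pi k\alpha|\sim\pi|\eta|,\qquad|\sin(\pi j/\alpha)|\sim\pi|\eta|/\alpha,\qquad|\sin\pi j\rho-\sin\pi k\alpha\rho|\le\pi|\eta| .$$
Hence $D_k\sim E_j/\alpha$, and so $D_k\ge\big((R+o(1))(k\alpha)^{|\delta|}\big)^{k\alpha}$. This gives $L_2\ge R$.

The series therefore converges absolutely if $yL_2<1$, and does not if $yL_2>1$. Since $L_2^\alpha=\alpha^{-|\alpha-1|}\Theta$, we have
$$(yL_2)^\alpha=e^{|\alpha-1|}(x/\alpha)^{\epsilon\alpha}\,\Theta,$$
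which is the stated criterion. When the series converges absolutely, part 1 of Theorem 3 identifies its sum.

**Step 4: all values of $\Theta$ occur.** Let $\rho=1/2$, so that $D_k=1/|2\cos(\pi k\alpha/2)|$. Quadratic irrationals give $\Theta=0$.

Given $\theta\in(0,\infty]$, choose positive reals $\theta_l\to\theta$. Start from any finite initial segment of a continued fraction in $(0,2)$, and write $\mu_l/\nu_l$ for the convergents. Continue with the partial quotients
$$a_{l+1}=\Big\lceil\big(\theta_l\,\nu_l^{|\mu_l/\nu_l-1|}\big)^{\nu_l}\Big\rceil .$$
The resulting $\alpha$ satisfies $|\alpha-\mu_l/\nu_l|\le\nu_l^{-2}$. Hence $\nu_l^{-|\alpha-1|}\nu_{l+1}^{1/\nu_l}\to\theta$.

For $\nu_l\le k<\nu_{l+1}$ we have $\operatorname{dist}(k\alpha,\mathbb Z)\ge1/(2\nu_{l+1})$, so $D_k\le\nu_{l+1}$. This gives $\Theta\le\theta$.

Consecutive numerators are coprime, so $\mu_l$ is odd infinitely often. For such $l$, the bound $|\nu_l\alpha-\mu_l|\le1/\nu_{l+1}$ gives $D_{\nu_l}\ge\nu_{l+1}/\pi$. This gives $\Theta\ge\theta$. ∎
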